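\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{example}{Example}[section]
\newtheorem{theorem}[example]{Theorem}
\newtheorem{corollary}[example]{Corollary}
\newtheorem{definition}[example]{Definition}
\newtheorem{proposition}[example]{Proposition}
\newtheorem{lemma}[example]{Lemma}

\def\Proof{\noindent{\it Proof --} }
\def\qed{\hfill$\square$\bigskip}
\def\Sym{{\bf Sym}}
\def\K{{\mathbb K}}
\def\N{{\mathbb N}}
\def\SG{{\mathfrak S}}
\def\HH{{\bf H}}
\def\QQ{{\bf Q}}
\def\WW{{\bf W}}
\def\EE{{\mathcal E}}
\def\LL{{\mathcal L}}
\def\UU{{\mathcal U}}
\def\wt{{\rm wt}}
\def\ev{{\rm ev}}
\def\arm{{\rm arm}}
\def\leg{{\rm leg}}
\def\maj{{\rm maj}}
\def\inv{{\rm inv}}
\def\Des{{\rm Des}}
\def\Span{{\rm span}}

\begin{document}

\title[Noncommutative lifts of the Macdonald polynomials]
{Noncommutative symmetric functions projecting onto the Macdonald polynomials}
\author{Claude}
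\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct two bases of the algebra of noncommutative symmetric functions
all of whose elements project onto Macdonald polynomials. The first one is
characterized by Macdonald's two triangularity conditions, the two
transformations of alphabets acting on opposite sides of the internal product.
The second one has a Kostka matrix with entries in $\N[q,t]$, which count set
partitions, and the determinant of this matrix factorizes. The two bases have
the same Hall-Littlewood specialization.
\end{abstract}

\maketitle

\section{Introduction}

The search for Hall-Littlewood and Macdonald polynomials in the algebra $\Sym$
of noncommutative symmetric functions \cite{NCSF1} began with the
one-parameter basis of Hivert \cite{Hiv}. Two-parameter bases were then
proposed by Hivert, Lascoux and Thibon \cite{HLT} and by Bergeron and Zabrocki
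\cite{BZ}, and both were placed in a common multiparameter family in
\cite{LNT}. Novelli, Tevlin and Thibon \cite{NTT} connected this family with the
Hall-Littlewood functions of \cite{NTW,Tev} and obtained a further
Macdonald-like basis. These two-parameter bases have triangularity properties,
and Kostka matrices with factorized determinants. They remain analogues,
however. Outside special cases such as hooks, their commutative images are not
Macdonald polynomials.

Actual lifts of the Schur and Hall-Littlewood functions were found by Berg,
Bergeron, Saliola, Serrano and Zabrocki \cite{BBSSZ}; the former are the
immaculate functions $\SG_I$. Macdonald polynomials have been lifted by Novelli
and Thibon \cite{NT}, but to the much larger algebra ${\bf WQSym}$.

On the dual side, Corteel, Haglund, Mandelshtam, Mason and Williams
\cite{CHMMW} have split $P_\lambda(q,t)$ into quasi-symmetric pieces, by means
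of the polynomials attached to the exclusion process. More recently, Blasiak,
Haiman, Morse, Pun and Seelinger \cite{BHMPS} have introduced flagged LLT
polynomials and a nonsymmetric version of the $(1-t)$-transform.

\medskip
A symmetric function has many preimages in $\Sym$. The question is therefore
whether the two basic facts of Macdonald's theory, the characterization by
triangularity and the positivity of the Kostka matrix, can be lifted along
with the polynomials. We shall lift each of them.

The function $Q_\lambda(q,t)$ is determined by two triangularity conditions,
related by the transformation $X\mapsto\frac{1-t}{1-q}X$. In $\Sym$,
transformations of alphabets are usually realized by internal products on the
right \cite{NCSF2}. We let $1-t$ act on the right and $1/(1-q)$ act {\em on the
left}. The two conditions, taken for the dominance order, form an
overdetermined system. Our first result (Theorem \ref{thQ}) is that this system
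has a unique solution $\QQ_I$ for every composition $I$. Its commutative image is
$Q_\lambda(q,t)$, where $\lambda$ is obtained by sorting $I$. The proof
identifies the dual basis with the functions of \cite{CHMMW}, which receive in
this way a characterization in the manner of Macdonald and a Cauchy formula.

Our second result (Theorem \ref{thH}) concerns the modified polynomials
$H_\lambda(q,t)$. In the formula of Haglund, Haiman and Loehr, we keep only the
fillings which encode set partitions, and we replace monomials by immaculate
functions. This produces a basis $\HH_I$ of $\Sym$, and the commutative image of
$\HH_I$ is still $H_\lambda$. Its Kostka matrix has entries in $\N[q,t]$ and a
factorized determinant, and its $(1-t)$-transform is triangular. The powers of
$q$ can be replaced by independent parameters, and the factorized functions of
\cite{HLT,BZ,LNT,NTT} are then specializations of the single element
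$\HH_{(n)}$.

The two constructions agree at $q=0$ (Theorem \ref{thHL}). They cannot be merged
for general $q$. We show in Section \ref{secno} that no lift of $H_{22}$ with
polynomial coefficients satisfies both triangularity conditions, whether the
transformation in $q$ is the usual one or ours.

\section{Notations}

We follow \cite{NCSF1,NCSF2} for noncommutative symmetric functions and
\cite{Mcd} for ordinary ones. The ground field is $\K={\mathbb Q}(q,t)$, with
further indeterminates when needed. The algebra $\Sym$ is freely generated by
$S_1,S_2,\ldots$, and $\sigma_y=\sum_{n\ge0}y^nS_n$ with $S_0=1$. The elementary
and ribbon functions are $\Lambda_n$ and $R_I$, and $*$ is the internal product.
The commutative image is the morphism $S_n\mapsto h_n$. The basis $M_I$ of $QSym$
is dual to $S^I$, and
\begin{equation}\label{cauchy0}
\sigma_{y_1}\cdots\sigma_{y_N}=\sum_I M_I(y_1,\ldots,y_N)S^I .
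\end{equation}
The $(1-t)$-transform $\theta_t(F)=F((1-t)A)=F*\sigma_1((1-t)A)$ is the
automorphism
\begin{equation}
\theta_t(\sigma_y)=\sigma_{ty}^{-1}\sigma_y,\qquad\text{that is,}\qquad
\theta_t(S_n)=\sum_j(-t)^j\Lambda_jS_{n-j}.
\end{equation}

A weak composition $a$ is a finitely supported sequence of nonnegative integers.
We write $S^a=S_{a_1}S_{a_2}\cdots$, and $\lambda(a)$ for the partition obtained
by sorting $a$. Capital letters $I,J,K$ denote compositions. For weak compositions
of the same weight, $b\succeq a$ means that $b_1+\cdots+b_k\ge a_1+\cdots+a_k$ for
all $k$. On partitions this is the dominance order, written $\ge$. The evaluation
$\ev(w)$ of a word is the sequence of the multiplicities of its letters, and
$x^w=x^{\ev(w)}$.

Let $[y^a]$ denote the extraction of a coefficient. For $a\in\N^N$, set
\begin{equation}\label{defimm}
\SG_a(z)=[y^a]\ \prod_{i<j}\frac{1-y_j/y_i}{1-zy_j/y_i}\ 
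\sigma_{y_1}\cdots\sigma_{y_N},\qquad \SG_a=\SG_a(0),
\end{equation}
the fractions being expanded in powers of $z$. These are the Hall-Littlewood and
immaculate functions of \cite{BBSSZ}. We see on \eqref{defimm} that
\begin{equation}\label{unitr}
\SG_I(z)\in S^I+\Span\{S^J\mid J\succ I\},
\end{equation}
and that the commutative image of $\SG_a$ is the Jacobi-Trudi determinant $s_a$.
There is a linear operator ${\mathbb B}_m$ such that
${\mathbb B}_m\SG_a=\SG_{(m,a)}$ for all $a$: apply the algebra morphism
$S_k\mapsto S_k-y^{-1}S_{k-1}$, multiply on the left by $\sigma_y$, and take the
coefficient of $y^m$. Triangularity will refer to the spaces
\begin{equation}
\LL_\lambda=\Span\{\SG_J\mid\lambda(J)\le\lambda\},\qquad
\UU_\lambda=\Span\{S^J\mid\lambda(J)>\lambda\}.
\end{equation}

Macdonald's functions are $P_\lambda$, $Q_\lambda$ and
$J_\lambda=c'_\lambda Q_\lambda$. In $\lambda$-ring notation,
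\begin{equation}
Q'_\lambda=Q_\lambda\Bigl(\frac{1-q}{1-t}X\Bigr),\qquad
H_\lambda=J_\lambda\Bigl(\frac{X}{1-t}\Bigr)=\sum_\mu K_{\mu\lambda}(q,t)s_\mu .
\end{equation}
The bases $Q'_\lambda$ and $P_\lambda$ are dual for the ordinary scalar product.

\section{Symmetric and nonsymmetric Macdonald polynomials}

We collect here the known results on which the proofs rely.

\subsection{The Cauchy formula of \cite{MN}}

Let $E_a(x;q,t)$, $a\in\N^N$, be the nonsymmetric Macdonald polynomials, with the
conventions of Mimachi and Noumi. The first two properties below are in
\cite[\S1]{MN}, and the third one is \cite[Eq. (3.2)]{Mar}.
\begin{itemize}
\item[(E1)] $E_a-x^a$ is a combination of monomials $x^b$ such that
$\lambda(b)<\lambda(a)$, or $\lambda(b)=\lambda(a)$ and $b\prec a$.
\item[(E2)] The span of the $E_a$ with $\lambda(a)=\lambda$ is a joint eigenspace of
the symmetric polynomials in the Cherednik operators. It contains $P_\lambda$. It is
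stable under the affine Hecke algebra, generated by the Demazure-Lusztig operators and by
$g\mapsto g(qx_N,x_1,\ldots,x_{N-1})$.
\item[(E3)] Setting $x_N=0$ sends $E_a$ to $E_{(a_1,\ldots,a_{N-1})}$ if $a_N=0$,
and to $0$ otherwise.
\end{itemize}

Extend the variables $y_1,\ldots,y_N$ to an infinite sequence by
$y_{k+N}=qy_k$, and set
\begin{equation}\label{defPi}
\Pi_k(x)=\prod_{l\ge k}\frac{1-txy_l}{1-xy_l},\qquad
\Pi'_k(x)=\frac{\Pi_{k+1}(x)}{1-xy_k}=\frac{\Pi_k(x)-t\,\Pi_{k+1}(x)}{1-t}.
\end{equation}
These are power series in $x$ with coefficients in $\K[y_1,\ldots,y_N]$.
Then \cite[Theorem 2.1]{MN} states that for some $\gamma_a\in\K$,
\begin{equation}\label{MN}
\Pi'_1(x_1)\cdots\Pi'_N(x_N)=\sum_{a\in\N^N}\gamma_a\,E_a(x;q,t)\,E_a(y;q^{-1},t^{-1}).
\end{equation}

\subsection{The statistics of \cite{HHL2}}\label{secHHL}

The diagram of $I=(i_1,\ldots,i_r)\vDash n$ consists of $r$ bottom-justified columns,
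of heights $i_1,\ldots,i_r$. We number its cells $1,\ldots,n$ row by row, from bottom to top
and from left to right, so that a filling is a word $w=w_1\cdots w_n$ over the positive
integers. Let $d(v)$ be the cell just below $v$ if $v>r$, and $d(v)=0$ if $v\le r$.
Note that $d$ is strictly increasing on the cells $v\ge r$.

Two cells $u<v$ {\em attack} each other if $d(v)<u$. This means that they are in the same
row, or that $v$ is in the row just above $u$ and strictly to its left. For a cell $v>r$ of column
$c$, $\leg(v)$ is the number of cells above it. Its arm consists of the cells $u$ such that
$d(v)<u<v$ and whose column $c'$ satisfies either $c'<c$ and $i_{c'}\le i_c$, or $c'>c$
and $i_{c'}<i_c$. Their number is $\arm(v)$.

Let $q_v$, $r<v\le n$, be parameters. For $u<v$, set
\begin{equation}
(\alpha_{uv},\beta_{uv})=
\begin{cases}
(t,1)&\text{if $u$ and $v$ attack each other,}\\
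(t^{-\arm(v)},q_v)&\text{if $u=d(v)$,}\\
(1,1)&\text{otherwise,}
\end{cases}
\end{equation}
and define the weight of a filling by
\begin{equation}\label{defwt}
\wt_I(w)=\prod_{u<v,\ w_u\ge w_v}\alpha_{uv}\prod_{u<v,\ w_u<w_v}\beta_{uv}.
\end{equation}
The exponent of $t$ in this monomial is nonnegative. Indeed, if $w_{d(v)}\ge w_v$ and $u$
is in the arm of $v$, at least one of the attacking pairs $(d(v),u)$ and $(u,v)$ contributes a factor
$t$, and no attacking pair belongs to two such triples \cite[\S3.6]{HHL2}.

Two columns $c<c'$ give rise to $\min(i_c,i_{c'})$ attacking pairs within a row, to
$\min(i_c-1,i_{c'})$ attacking pairs across rows, and to $\min(i_c-1,i_{c'})$ arm cells. Hence
\begin{equation}\label{count}
\sum_{v>r}\arm(v)=\#\{\text{attacking pairs across rows}\},
\end{equation}
and there are $n(\lambda)$ other attacking pairs, where $\lambda=\lambda(I)$.

We call $q_v=q^{\leg(v)+1}$ the {\em standard specialization}. By \eqref{count}, it gives
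$\wt_I(w)=q^{\maj(w)}t^{n(\lambda)-\inv(w)}$ in the notation of \cite{HHL2}. The formula of
\cite{HHL1}, extended to any order of the columns in \cite[Theorem 5.1.1]{HHL2}, then reads
\begin{equation}\label{HHL}
H_{\lambda(I)}(X;q,t)=\sum_w\wt_I(w)\,x^w .
\end{equation}

For a set $C$ of cells and a filling $w$ of $C$, let $\wt_C(w)$ be the product \eqref{defwt}
restricted to the pairs in $C$, and let $W_C(X)=\sum_w\wt_C(w)x^w$. {\em This is a symmetric
function, for arbitrary $q_v$.} To see this, write the factor of each pair $(d(v),v)$ as a
linear combination of $1$ and of the factor of an attacking pair. Then $W_C$ becomes a
linear combination of sums in which the $(t,1)$-pairs are those with $d'(v)<u<v$, for a weakly
increasing function $d'$. These are unicellular LLT polynomials, which are symmetric
\cite{LLT,HHL1}.

\section{From polynomials to noncommutative symmetric functions}

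Let $X_i=x_1+\cdots+x_i$, and
\begin{equation}
h^z_a=\prod_i h_{a_i}(X_i-zX_{i-1}),\qquad\text{so that}\qquad
\sum_a y^ah^z_a=\frac{\prod_{i<j}(1-zx_iy_j)}{\prod_{i\le j}(1-x_iy_j)}.
\label{genh}
\end{equation}
As $h_a^z-x^a$ is a combination of monomials $x^b$ with $b\succ a$, the $h^z_a$, $a\in\N^N$,
form a basis of $\K[x_1,\ldots,x_N]$. The $h^0_a$ are the flagged complete functions, and
$h^t_a\mapsto h^0_a$ is the nonsymmetric plethysm of \cite{BHMPS}. We define a linear map
\begin{equation}
\rho_z:\ \K[x_1,x_2,\ldots]\longrightarrow\Sym,\qquad \rho_z(h^z_a)=S^a .
\end{equation}
It forgets the flags but keeps their order. Only the cases $z=0$ and $z=t$ will be used.

\begin{lemma}\label{lemmon}
For every weak composition $a$, $\rho_z(x^a)=\SG_a(z)$.
\end{lemma}

\Proof Multiply the series \eqref{genh} by $\prod_{i<j}(1-y_j/y_i)/(1-zy_j/y_i)$. We have to show
that the coefficient of $y^a$ is $x^a$. The factors containing $y_1$ are $1/(1-x_1y_1)$ and
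$\varphi(1/y_1)$, where $\varphi(x)=\prod_{j>1}(1-xy_j)/(1-zxy_j)$. The coefficient of $y_1^{a_1}$
in their product is $x_1^{a_1}\varphi(x_1)$, and $\varphi(x_1)$ cancels the remaining factors
containing $x_1$. We conclude by induction on the number of variables.
\qed

Let $s_i$ exchange $x_i$ and $x_{i+1}$, and set
\begin{equation}
\pi_ig=\frac{x_ig-x_{i+1}s_ig}{x_i-x_{i+1}},\qquad \pi_i^z=(1-z)\pi_i+zs_i .
\end{equation}
The operator $\pi_i^z$ fixes $1$ and commutes with multiplication by $s_i$-invariant polynomials,
such as $h_m(X_j-zX_{j-1})$ for $j\ne i,i+1$. Applying it to $1/(1-x_iy)$, we find
\begin{equation}\label{raise}
\pi_i^z\,h_m(X_i-zX_{i-1})=h_m(X_{i+1}-zX_i).
\end{equation}
Moreover, all monomials $x^b$ of $\pi_i^zx^a$ satisfy $\lambda(b)\le\lambda(a)$.

\begin{lemma}\label{lemstr}
For every weak composition $a$, $\SG_a(z)$ is a linear combination of the $\SG_J(z)$, where $J$
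runs over compositions such that $\lambda(J)\le\lambda(a)$. In particular,
$\SG_a\in\LL_{\lambda(a)}$.
\end{lemma}

\Proof Let $i$ be the position of the first zero of $a$, and $N$ that of its last nonzero entry. If
$i>N$, then $a$ is a composition. Otherwise we argue by induction on $N-i$.

By \eqref{raise}, the operator $T=\pi_i^z\pi^z_{i+1}\cdots\pi^z_{N-1}$ sends
$h^z_{(b_1,\ldots,b_{N-1})}$ to $h^z_{(b_1,\ldots,b_{i-1},0,b_i,\ldots,b_{N-1})}$. Hence, for all
$g\in\K[x_1,\ldots,x_{N-1}]$,
\begin{equation}
\rho_z(Tg)=\rho_z(g),\qquad (Tg)|_{x_i=0}=g(x_1,\ldots,x_{i-1},x_{i+1},\ldots,x_N).
\end{equation}
Take $g=x^c$, where $c$ is $a$ with its $i$th entry deleted. Then $Tg-x^a$ is a combination of
monomials $x^b$, $b\in\N^N$, with $b_1,\ldots,b_i>0$ and $\lambda(b)\le\lambda(a)$. So $\SG_a(z)$ is a
combination of $\SG_c(z)$ and of these $\SG_b(z)$, to which the induction hypothesis applies.
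\qed

When the flags are far enough apart, $\rho_0$ produces the $(1-t)$-transform.

\begin{lemma}\label{lemtheta}
Let $f(k)=(n+1)k$. For every weak composition $a$ of $n$,
\begin{equation}
\rho_0\Bigl(\prod_k h_{a_k}(X_{f(k)}-tX_{f(k)-1})\Bigr)=\theta_t(S^a).
\end{equation}
\end{lemma}

\Proof We have $h_p(X_m-tX_{m-1})=\sum_j(-t)^je_j(X_{m-1})h_{p-j}(X_m)$. For $j<m$, the
polynomial $e_j(X_{m-1})$ enumerates the words $w_1<\cdots<w_j$ such that $w_i\le m-1-j+i$.
Inclusion-exclusion on the conditions $w_i\ge w_{i+1}$ gives
\begin{equation}
e_j(X_{m-1})=\sum_{K\vDash j}(-1)^{j-\ell(K)}\prod_s h_{k_s}(X_{m-j+k_1+\cdots+k_{s-1}}).
\end{equation}
The flags in each term are strictly increasing and lie between $m-j$ and $m-1$, and the image of this sum
under $\rho_0$ is $\Lambda_j$. Thus the $k$th factor of the product is a combination of $h^0_b$ with $b$
supported in the interval $(f(k-1),f(k)]$, and its image is $\theta_t(S_{a_k})$. Since these intervals are
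disjoint and increasing, the image of the product is the product of the images.
\qed

\section{A lift of the $Q$-basis}

\subsection{A two-sided transformation of alphabets}

Let $\tau_q=\sigma_1\sigma_q\sigma_{q^2}\cdots$. This is the mirror image of the series
$\sigma_1(A/(1-q))$ of \cite{NCSF2}. We set
\begin{equation}
\Theta(F)=\tau_q*F*\sigma_1((1-t)A).
\end{equation}
As $\sigma_{y_1}\cdots\sigma_{y_N}$ is grouplike, the splitting formula of \cite{NCSF1} gives
\begin{equation}\label{Theta}
\Theta(\sigma_{y_1}\cdots\sigma_{y_N})=\theta_t(\sigma_{y_1}\sigma_{y_2}\sigma_{y_3}\cdots),
\qquad y_{k+N}=qy_k,
\end{equation}
which may also be taken as the definition of $\Theta$. This map lifts the substitution
$X\mapsto\frac{1-t}{1-q}X$, but it is not a morphism of algebras. Its matrix is regular at $q=0$, and is
the identity at $q=t=0$. In particular, $\Theta$ is invertible.

\begin{theorem}\label{thQ}
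For every composition $I$, there is a unique $\QQ'_I\in\Sym$ such that
\begin{equation}\label{axioms}
\QQ'_I\in S^I+\UU_{\lambda(I)}\qquad\text{and}\qquad \QQ_I:=\Theta(\QQ'_I)\in\LL_{\lambda(I)}.
\end{equation}
The families $(\QQ'_I)$ and $(\QQ_I)$ are bases of $\Sym$. The commutative images of $\QQ'_I$ and
$\QQ_I$ are Macdonald's functions $Q'_{\lambda(I)}(q,t)$ and $Q_{\lambda(I)}(q,t)$.
\end{theorem}

For example,
\begin{equation}
\begin{split}
\QQ'_{111}=S^{111}&-\frac{1-t}{1-qt^2}\bigl((1+t+qt)S^{21}+(1+q+qt)S^{12}\bigr)\\
&+\frac{(1-t)(1-t^2)(1+q+q^2)}{(1-qt)(1-qt^2)}S^3,
\end{split}
\end{equation}
\begin{equation}\label{Q22}
\QQ'_{22}=S^{22}-\frac{1-t}{1-qt}(S^{31}+qS^{13})+\frac{(1-t)(q-t)(1+q^2)}{(1-qt)(1-q^2t)}S^4 .
\end{equation}

To prove the theorem, we first construct the dual basis.

\subsection{A decomposition of $QSym$}

Let $\EE^N_\lambda$ be the span of the polynomials $E_a(y;q^{-1},t^{-1})$ with $a\in\N^N$ and
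$\lambda(a)=\lambda$. Then $\K[y_1,\ldots,y_N]=\bigoplus_\lambda\EE^N_\lambda$. We denote by
${\sf p}_\lambda$ the corresponding projectors. For $1\le i\le N+1$ and $g$ a polynomial in $N+1$
variables, let
\begin{equation}
(\varepsilon_ig)(y_1,\ldots,y_N)=g(y_1,\ldots,y_{i-1},0,y_i,\ldots,y_N).
\end{equation}
An element of $QSym_n$ is the same thing as a sequence $g_N(y_1,\ldots,y_N)$ of homogeneous polynomials
of degree $n$ such that $\varepsilon_ig_{N+1}=g_N$ for all $i$ and $N$. This is the point of view of \cite{NST}.

\begin{proposition}\label{propG}
The projectors ${\sf p}_\lambda$ commute with all the $\varepsilon_i$, and therefore act on $QSym$. The
functions $G_I={\sf p}_{\lambda(I)}M_I$ satisfy
\begin{equation}\label{triG}
G_I\in M_I+\Span\{M_J\mid\lambda(J)<\lambda(I)\},\qquad \sum_{\lambda(I)=\lambda}G_I=P_\lambda .
\end{equation}
\end{proposition}

\Proof For $\varepsilon_{N+1}$, the commutation is (E3). By (E2), with $q$ inverted, each
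$\EE^N_\lambda$ is stable under the invertible operator
$(\omega g)(y_1,\ldots,y_N)=g(y_2,\ldots,y_N,qy_1)$, so that $\omega$ commutes with the projectors. Since
$\varepsilon_{i+1}\omega=\omega\varepsilon_i$ for $1\le i\le N$, the first assertion follows by descending
induction on $i$.

By (E1), $\bigoplus_{\mu\le\lambda}\EE^N_\mu$ is spanned by the $y^b$ with $\lambda(b)\le\lambda$, and the same
holds with strict inequalities. This gives the triangularity of $G_I$. It also gives
${\sf p}_\lambda(m_\lambda-P_\lambda)=0$. Finally, $P_\lambda(q,t)=P_\lambda(q^{-1},t^{-1})$ belongs to
$\EE^N_\lambda$, so that ${\sf p}_\lambda m_\lambda=P_\lambda$.
\qed

Thus the symmetric polynomials in the Cherednik operators preserve quasi-symmetry, and the $G_I$ are joint
eigenfunctions. These functions are not new. By \cite{CMW}, the polynomials $f_a$ of the exclusion process with
$\lambda(a)=\lambda$ span a module over the affine Hecke algebra, and $f_a-x^a$ only involves monomials $x^b$ with
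$\lambda(b)<\lambda$. Hence ${\sf p}_\lambda y^a=f_a(y;q^{-1},t^{-1})$, and $G_I$ is the quasi-symmetric Macdonald
polynomial of \cite{CHMMW}, with $q$ and $t$ inverted.

\begin{lemma}\label{lemPi}
For any $k_1,\ldots,k_m\ge1$ and $b\in\N^m$, the coefficient of $x^b$ in
$\Pi_{k_1}(x_1)\cdots\Pi_{k_m}(x_m)$ belongs to $\bigoplus_{\mu\ge\lambda(b)}\EE^N_\mu$. This remains true if some of
the $\Pi_k$ are replaced by $\Pi'_k$.
\end{lemma}

\Proof By \eqref{MN} and (E1), the product $\Pi'_1(x_1)\cdots\Pi'_N(x_N)$ has this property, whatever the
number $N$ of variables.

Since $\Pi_{k+N}(x)=\Pi_k(qx)$, we may assume that all $k_s\le N$. Form a sequence of length $N+m$ from
$(y_1,\ldots,y_N)$ by inserting, for each $s$, a zero between $y_{k_s-1}$ and $y_{k_s}$ (at the beginning if $k_s=1$).
Specialize the left-hand side of \eqref{MN}, in $N+m$ variables, to this sequence. The factor $\Pi'$ attached to the
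$s$th inserted zero becomes $\Pi_{k_s}$. Call its variable $x_s$, and set the other $x$-variables to zero. We obtain
the required product, and by Proposition \ref{propG} the specialization sends $\EE^{N+m}_\mu$ into $\EE^N_\mu$. The
last assertion follows from \eqref{defPi}.
\qed

\subsection{Proof of Theorem \ref{thQ}}

Let $I\vDash n$ and $\lambda=\lambda(I)$.

{\it Uniqueness.} Consider the square matrix of the coefficients of $\SG_K$ in $\Theta(S^J)$, where
$\lambda(J)\not\le\lambda$ and $\lambda(K)\not\le\lambda$. At $q=t=0$ it is unitriangular by \eqref{unitr}, so it is
invertible. Hence \eqref{axioms} has at most one solution. For the same reason, a solution is regular at $q=0$, and
uniqueness still holds at $q=0$.

{\it Existence.} Take $N=n$. On homogeneous polynomials of degree $n$, define the linear form
$\phi_I(g)=[y^I]\,{\sf p}_\lambda g$. By \eqref{triG}, $\phi_I(G_J)=\delta_{IJ}$. Therefore
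\begin{equation}
\QQ'_I:=\sum_{J\vDash n}\phi_I(M_J)S^J
\end{equation}
is the dual basis of $G_I$, and \eqref{triG} shows that $\QQ'_I\in S^I+\UU_\lambda$.

By \eqref{cauchy0}, $\Theta(\QQ'_I)$ is obtained by applying $\phi_I$ to the term of degree $n$ of \eqref{Theta}. By
Lemma \ref{lemtheta}, this term is the image under $\rho_0$ of the term of degree $n$ of
\begin{equation}\label{big}
\prod_{k\ge1}\frac{\prod_{m<f(k)}(1-tx_my_k)}{\prod_{m\le f(k)}(1-x_my_k)}
=\prod_{k\ge1}\Bigl(\Pi'_k(x_{f(k)})\prod_{f(k-1)<m<f(k)}\Pi_k(x_m)\Bigr),
\end{equation}
where $f(k)=(n+1)k$. Modulo any power of $q$, only finitely many factors and variables occur, so that this computation
makes sense over ${\mathbb Q}(t)((q))$. Write \eqref{big} as $\sum_b g_b(y)x^b$. By Lemma \ref{lemmon},
\begin{equation}
\Theta(\QQ'_I)=\sum_{|b|=n}\phi_I(g_b)\,\SG_b ,
\end{equation}
a $q$-adically convergent sum. By Lemma \ref{lemPi}, $\phi_I(g_b)=0$ unless $\lambda(b)\le\lambda$. In that case,
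$\SG_b\in\LL_\lambda$ by Lemma \ref{lemstr}. Hence $\Theta(\QQ'_I)\in\LL_\lambda$.

{\it Commutative images.} The commutative image is adjoint to the inclusion of symmetric functions in $QSym$, and
$\langle\QQ'_I,P_\mu\rangle=\delta_{\lambda\mu}$ by \eqref{triG}. So $\QQ'_I$ projects onto $Q'_\lambda$, and $\QQ_I$
onto $Q_\lambda$.
\qed

Since $\sum M_IS^I=\sum G_I\QQ'_I$, we have also lifted Macdonald's Cauchy formula:

\begin{corollary}
With both products taken from left to right,
\begin{equation}
\prod_{k\ge0}\ \prod_{i\ge1}\sigma_{tq^ky_i}^{-1}\,\sigma_{q^ky_i}=\sum_I G_I(Y)\,\QQ_I(A).
\end{equation}
\end{corollary}

\section{A lift of the $H$-basis}

\subsection{A sum over set partitions}

A set partition of $\{1,\ldots,n\}$, with its blocks numbered by increasing minima, is encoded by the word $w$ in which
$w_v$ is the number of the block containing $v$. One obtains in this way the {\em restricted growth words}: $w_1=1$, and
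each letter exceeds the maximum of the previous ones by at most $1$. Let ${\rm RG}_n$ be their set. Their evaluations are
compositions.

\begin{definition}
For $I\vDash n$, we set
\begin{equation}\label{defH}
\HH_I=\sum_{w\in{\rm RG}_n}\wt_I(w)\,\SG_{\ev(w)}=\sum_{J\vDash n}{\bf K}_n(J,I)\,\SG_J .
\end{equation}
\end{definition}

Thus ${\bf K}_n(J,I)$ is a sum of monomials in $t$ and the $q_v$, one for each set partition with block sizes $J$. We write
$\HH_I(q,t)$ for the standard specialization, for which ${\bf K}_n(J,I)\in\N[q,t]$.

\begin{theorem}\label{thH}
{\rm (i)} For every composition $I$, the commutative image of $\HH_I(q,t)$ is the modified Macdonald polynomial
$H_{\lambda(I)}(X;q,t)$.

{\rm (ii)} For arbitrary $q_v$, $\HH_I((1-t)A)\in\LL_{\lambda(I)}$.

{\rm (iii)} For arbitrary $q_v$, chosen independently for each $I$,
\begin{equation}
\det{\bf K}_n=\prod_{I\vDash n}\ \prod_{v>\ell(I)}\bigl(1-q_vt^{\arm(v)+1}\bigr).
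\end{equation}
In particular, the $\HH_I(q,t)$ form a basis of $\Sym$.
\end{theorem}

For example, with the compositions in the order $3,21,12,111$,
\begin{equation}
{\bf K}_3=\begin{pmatrix}
1&t&t&t^3\\
q+q^2&1+qt&1+qt&t+t^2\\
q^2&qt&1&t\\
q^3&q&q&1
\end{pmatrix},
\end{equation}
whose determinant is $(1-qt)^2(1-q^2t)(1-qt^2)$. The first shape which is not a hook gives
\begin{equation}
\begin{split}
\HH_{22}={}&t^2\SG_4+(t+qt+qt^2)\SG_{31}+(1+qt+q^2t^2)\SG_{22}+qt\,\SG_{13}\\
&+(q+qt+q^2t)\SG_{211}+(q+q^2t)\SG_{121}+q^2t\,\SG_{112}+q^2\SG_{1111}.
\end{split}
\end{equation}
As $s_{13}=-s_{22}$ and $s_{121}=s_{112}=0$, its commutative image is indeed $H_{22}$.

Part (i) expresses $H_\lambda$ as a sum of Jacobi-Trudi determinants indexed by set partitions, where the method of
\cite{ELW} would give one term for each permutation. As the example shows, some cancellations remain, so that this is not a
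new proof of the Schur positivity of $H_\lambda$.

\subsection{Flagged fillings}

A {\em flag} on a set $C$ of cells is a strictly increasing map $f$ from $C$ to the positive integers. Let
\begin{equation}
W_{C,f}=\sum_{w\le f}\wt_C(w)\,x^w,
\end{equation}
where $w\le f$ means that $w_v\le f(v)$ for all $v\in C$. Sums of this kind are studied in \cite{BHMPS}, and
Lemmas \ref{lemflag} and \ref{lemsign} are variants of results of that paper. We give direct proofs.

\begin{lemma}\label{lemflag}
There are coefficients $c_a$, $a\in\N^C$, such that for every flag $f$,
\begin{equation}\label{flag}
W_{C,f}=\sum_a c_a\prod_{v\in C}h_{a_v}(X_{f(v)}).
\end{equation}
Thus $\WW_C:=\rho_0(W_{C,f})=\sum_ac_aS^a$ does not depend on $f$. Its commutative image is $W_C$.
\end{lemma}

\Proof For the smallest flag, with values $1,\ldots,|C|$, we take \eqref{flag} as the definition of the $c_a$. Any other flag is
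reached by steps $f\to f'$ which raise one value $f(v)=j$ to $j+1\notin f(C)$. By \eqref{raise}, such a step acts on the
right-hand side of \eqref{flag} as $\pi_j$. So it suffices to show that $\pi_jW_{C,f}=W_{C,f'}$.

Fix the set $D$ of cells containing $j$ or $j+1$, and the letters of all other cells. The factors of the pairs not contained in
$D$ are then fixed. No cell $u<v$ can be in $D$, and both letters are allowed in the cells $u>v$.

If $v\notin D$, the contribution to both sums is the same multiple of $W_D(x_j,x_{j+1})$, which is symmetric, hence fixed by
$\pi_j$. If $v\in D$, then $v=\min D$. Up to a common factor, the contribution to $W_{C,f'}$ is $W_D(x_j,x_{j+1})$, and that to
$W_{C,f}$ is obtained from it by removing the terms with $w_v=j+1$. These terms add up to
\begin{equation}
\Bigl(\prod_{u\in D\setminus v}\alpha_{vu}\Bigr)\,x_{j+1}\,W_{D\setminus v}(x_j,x_{j+1}),
\end{equation}
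which is killed by $\pi_j$ since $\pi_jx_{j+1}=0$. This proves \eqref{flag}.

Finally, take all $f(v)\ge N$ and set $x_k=0$ for $k>N$. Then \eqref{flag} becomes
$W_C(X_N)=\sum_ac_a\prod_vh_{a_v}(X_N)$.
\qed

\begin{proposition}\label{propRG}
$\WW_C=\sum_w\wt_C(w)\,\SG_{\ev(w)}$, where $w$ runs over the fillings of $C$ which are restricted growth words.
\end{proposition}

\Proof Take the smallest flag $f$, and sort the fillings $w\le f$ according to the set $D$ of cells containing the letter $1$. This
can be any subset of $C$ containing $\min C$. The product $\kappa_D$ of the factors of the pairs meeting $D$ depends only on $D$, so that
\begin{equation}
W_{C,f}=\sum_D\kappa_D\,x_1^{|D|}\,W_{C\setminus D,\,f-1}(x_2,x_3,\ldots).
\end{equation}
By Lemma \ref{lemmon}, $\rho_0(x_1^mg(x_2,x_3,\ldots))={\mathbb B}_m\rho_0(g)$. Since $f-1$ is a flag on $C\setminus D$, Lemma
\ref{lemflag} gives
\begin{equation}
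\WW_C=\sum_D\kappa_D\,{\mathbb B}_{|D|}\WW_{C\setminus D}.
\end{equation}
A word has restricted growth if and only if it begins with $1$, and erasing the $1$'s and decreasing the other letters by $1$ leaves a
restricted growth word, possibly empty. So the sum in the statement satisfies the same recursion. Both sides equal $1$ for $C=\emptyset$.
\qed

From now on, $C=\{1,\ldots,n\}$. We have shown that
\begin{equation}\label{HS}
\HH_I=\WW_C=\sum_ac_aS^a .
\end{equation}
Together with Lemma \ref{lemflag} and \eqref{HHL}, this proves Theorem \ref{thH}(i).

\subsection{Non-attacking fillings}

A filling is {\em non-attacking} if attacking cells contain distinct letters. For a flag $f$, set
\begin{equation}
\Phi_{I,f}=\sum_ac_a\prod_vh_{a_v}(X_{f(v)}-tX_{f(v)-1}).
\end{equation}

\begin{lemma}\label{lemsign}
With the convention $w_0=0$,
\begin{equation}\label{nonatt}
\Phi_{I,f}=\sum_{w}\wt_I(w)\,x^w\prod_{v:\ w_v=w_{d(v)}}\bigl(1-q_vt^{\arm(v)+1}\bigr)
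\prod_{v:\ w_v\notin\{w_{d(v)},f(v)\}}(1-t),
\end{equation}
where $w$ runs over the non-attacking fillings such that $w\le f$.
\end{lemma}

\Proof The argument is the superization of \cite{HHL1}. Let $\wt'(w)$ be the product of the factors of \eqref{defwt} for which
$w_u\ne w_v$. Cut the alphabet into consecutive nonempty intervals $Z_1,Z_2,\ldots$ For any flag $g$, \eqref{flag} gives
\begin{equation}\label{blocks}
\sum_ac_a\prod_vh_{a_v}(Z_1+\cdots+Z_{g(v)})=\sum_{p\le g}\wt'(p)\prod_kW_{p^{-1}(k)}(Z_k),
\end{equation}
where the filling $p$ records the interval containing each letter. This is an identity between symmetric functions of each $Z_k$. We may
therefore substitute the virtual alphabets $Z_{2j-1}=x_j$ and $Z_{2j}=-tx_j$. With $g=2f-1$, the left-hand side becomes $\Phi_{I,f}$.

Standardize the fillings of a set $D$ by numbering equal letters from right to left. This preserves the weight, and expands $W_D$ on the
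fundamental quasi-symmetric functions. The coefficient of $F_{1^{|D|}}$, which is $\langle W_D,e_{|D|}\rangle$, is the weight of the increasing
permutation. Hence, with products over the pairs $u<v$ of $D$,
\begin{equation}
W_D(x)=x^{|D|}\prod\alpha_{uv},\qquad W_D(-tx)=(-tx)^{|D|}\prod\beta_{uv}.
\end{equation}
Now group the terms of \eqref{blocks} according to $w_v=\lceil p_v/2\rceil$. A pair $u<v$ with $w_u=w_v$ contributes $\alpha_{uv}$ if $p_v$ is odd
and $\beta_{uv}$ if $p_v$ is even, whatever the parity of $p_u$. Also, $p_v$ may be even exactly when $w_v<f(v)$. Summing over the parities, we get
\begin{equation}\label{signed}
\Phi_{I,f}=\sum_{w\le f}\wt'(w)\,x^w\prod_v\Bigl(\prod_{u<v,\ w_u=w_v}\alpha_{uv}-t\chi_v\prod_{u<v,\ w_u=w_v}\beta_{uv}\Bigr),
\end{equation}
where $\chi_v=1$ if $w_v<f(v)$, and $\chi_v=0$ otherwise. Note that $\chi_v=1$ as soon as the letter $w_v$ occurs in an earlier cell.

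Suppose that two attacking cells $u<v$ contain the same letter, and take $v$ minimal. The cells $u'$ with $d(v)\le u'<v$ attack each other
pairwise, so $u$ is the only one of them containing $w_v$. The factor of $v$ in \eqref{signed} is then $t-t=0$. If $w$ is non-attacking, the
factor of $v$ is $t^{-\arm(v)}-tq_v$ when $w_v=w_{d(v)}$, and $1-t\chi_v$ otherwise. This is \eqref{nonatt}.
\qed

\subsection{End of the proof of Theorem \ref{thH}}

Let $\lambda=\lambda(I)$ and $r=\ell(I)$. In a non-attacking filling $w$, any $k$ letters occupy at most $\min(k,m)$ cells of a row of length
$m$. Summing over the rows, we get
\begin{equation}\label{dom}
\lambda(\ev(w))\le\lambda .
\end{equation}

Take first $f(v)=(n+1)v$. By \eqref{HS} and Lemma \ref{lemtheta}, $\theta_t(\HH_I)=\rho_0(\Phi_{I,f})$. So (ii) follows from \eqref{nonatt},
\eqref{dom}, and Lemmas \ref{lemmon} and \ref{lemstr}.

Take now $f(v)=v$, and write $\Phi_I$ for $\Phi_{I,f}$. Then $\Phi_I=\sum c_ah^t_a$, so that
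\begin{equation}\label{Hrho}
\HH_I=\rho_t(\Phi_I).
\end{equation}
The bottom row of every filling in \eqref{nonatt} is now $1,2,\ldots,r$.

Suppose that equality holds in \eqref{dom}. Then only the letters $1,\ldots,r$ occur, and $J=\ev(w)$ is a composition. If the letters are listed
by decreasing multiplicity, a row of length $m$ contains exactly the first $m$ of them. Hence every letter of a row also occurs in the row
below, and it does so weakly to the left since $w$ is non-attacking. It follows that the first $c$ columns only contain letters $\le c$. Thus
$J\succeq I$, with equality only when each column $c$ is filled with the letter $c$. By \eqref{count}, this last filling has weight $1$.

Applying Lemmas \ref{lemmon} and \ref{lemstr} to \eqref{Hrho}, we obtain
\begin{equation}\label{triH}
\HH_I=\prod_{v>r}\bigl(1-q_vt^{\arm(v)+1}\bigr)\,\SG_I(t)+\sum_J b_J\,\SG_J(t),
\end{equation}
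where each $J$ satisfies either $\lambda(J)<\lambda$, or $\lambda(J)=\lambda$ and $J\succ I$. This expansion is triangular. By \eqref{unitr}, the
transition matrix from $\SG_J(t)$ to $\SG_J$ has determinant $1$, whence (iii).
\qed

\subsection{Comparison with the functions of \cite{LNT,NTT}}

For $I=(n)$, there are no attacking pairs. The factor of the pair $(v-1,v)$ is $q_v$, plus $1-q_v$ if $w_{v-1}\ge w_v$. Expanding the product cuts
$w$ into weakly decreasing factors, each of which is enumerated by a flagged complete function. By \eqref{HS},
\begin{equation}
\HH_{(n)}=\sum_{J\vDash n}\prod_{k\in\Des(J)}q_{k+1}\prod_{k\notin\Des(J)}(1-q_{k+1})\,S^J
=\sum_{J\vDash n}\prod_{k\in\Des(J)}q_{k+1}\,R_J ,
\end{equation}
where $k$ runs over $1,\ldots,n-1$. This is the multiparameter Klyachko element, written $(1+q_2\eta_1)\cdots(1+q_n\eta_{n-1})$ in the Grassmann
notation of \cite{LNT}. The Macdonald-like functions of \cite{HLT,BZ,LNT} and the functions ${\mathcal J}'_I$ of \cite{NTT} all have this form, up to
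normalization. From the present point of view, they are specializations of the function attached to a single column.

\section{The Hall-Littlewood specialization}

\begin{theorem}\label{thHL}
For every composition $I$, $\HH_I(0,t)=\QQ'_I(0,t)$. For a partition $\lambda$, this is the function $\SG_\lambda(t)$ of \cite{BBSSZ}.
\end{theorem}

\Proof Set $q=0$, so that $\Theta=\theta_t$. By Theorem \ref{thH}(ii) and the uniqueness in Theorem \ref{thQ}, it suffices to show that
$\HH_I\in S^I+\UU_\lambda$, where $\lambda=\lambda(I)$. By \eqref{Hrho}, this will follow from
\begin{equation}\label{claim}
\Phi_I\in h^t_I+\Span\{h^t_b\mid\lambda(b)>\lambda\}.
\end{equation}

Only the fillings whose columns weakly decrease upwards survive in \eqref{nonatt}. If $I=\lambda$, the first column must be filled with $1$, then the
second one with $2$, and so on. Thus $\Phi_\lambda=x^\lambda$. This proves the second assertion, and also \eqref{claim} in this case, as
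$b\succ\lambda$ implies $\lambda(b)>\lambda$.

In general, the letters are at most $r$, and \eqref{nonatt} is the case $q=0$ of the formula of \cite[Theorem 3.5.1]{HHL2} for the nonsymmetric
Macdonald polynomial of index $I$ in $r$ variables, with the conventions of that paper. The Knop-Sahi recurrence \cite[\S2.1]{HHL2} then reads
\begin{equation}
\Phi_{s_kI}=\pi_k^t\,\Phi_I\qquad\text{if } i_k>i_{k+1}.
\end{equation}

Let $\bar\pi$ be the operator $s_k\pi^t_ks_k$ acting on the variables $y$. For $z=t$, the series \eqref{genh} is the product of
$(1-tx_ky_{k+1})(1-x_{k+1}y_k)$ by a series which is symmetric in $x_k,x_{k+1}$ and in $y_k,y_{k+1}$. Both $\pi_k^t$ and $\bar\pi$ send
$tx_ky_{k+1}+x_{k+1}y_k$ to $t(x_ky_k+x_{k+1}y_{k+1})+t(1-t)x_ky_{k+1}$, so they have the same effect on this series. Hence the coefficient of
$h^t_b$ in $\pi_k^th^t_a$ is $[y^a]\,\bar\pi y^b$.

This coefficient vanishes unless $\lambda(b)\ge\lambda(a)$. If $\lambda(b)=\lambda(a)$ and $a_k>a_{k+1}$, it is $1$ for $b=s_ka$ and $0$ otherwise. So
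\eqref{claim} for $I$ implies \eqref{claim} for $s_kI$, and all rearrangements of $\lambda$ are reached in this way.
\qed

The dual basis of $\HH_I(0,t)$ is therefore $G_I(0,t)$. Up to the reversal of the variables, the $G_I(0,0)$ are the quasi-symmetric Schur functions of
\cite{HLMW} (see \cite{CHMMW}). One could thus think of expanding $\HH_I(q,t)$ on the $\HH_J(0,0)$ rather than on the $\SG_J$, but positivity would be
lost. Indeed, in $\ell(I)$ variables $G_I(0,t)$ is a Demazure $t$-atom, and by an example of Alexandersson \cite{Ale}, Demazure atoms are not always
$\N[t]$-combinations of $t$-atoms.

\section{Triangularity and polynomiality}\label{secno}

The function $\HH_I$ satisfies the triangularity condition in $t$. The condition in $q$ would require a lift of $H_{22}$ to be the image, under a
transformation lifting $X\mapsto X/(1-q)$, of an element of
\begin{equation}
V=\K S^{22}+\UU_{22}=\Span\{S^{22},S^{31},S^{13},S^4\}.
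\end{equation}

\begin{proposition}
Let $F\in\Sym_4$ have commutative image $H_{22}(q,t)$. Assume that either {\rm (a)} $F\in\theta_q^{-1}(V)$, or {\rm (b)} $F\in\tau_q*V$ and
$\theta_t(F)\in\LL_{22}$. Then the coefficients of $F$ on the $S^J$ are not all polynomials in $q$ and $t$.
\end{proposition}

\Proof (a) By \cite{NCSF2}, $\theta_q^{-1}(S_n)$ is proportional to $\sum_Jq^{\maj(J)}R_J$. Hence $\theta_q^{-1}(V)$ is spanned by the four elements
\begin{equation}
v_e=\sum_{J\vDash4}\prod_{k\in\Des(J)}q^{e_k}R_J,\qquad e=(1,0,1),\ (1,2,0),\ (0,1,2),\ (1,2,3).
\end{equation}
Replace the last three by $(v_e-v_{101})/(q-1)$. The four points $e$ are affinely independent. So the values at $q=1$ of the new elements form a basis of
the span of $S_1^4$, $\Lambda_2S_1^2$, $S_1\Lambda_2S_1$ and $S_1^2\Lambda_2$. If $F$ were regular at $q=1$, its value would lie in this span, and its
commutative image would be divisible by $h_1$. But $H_{22}(1,t)=(ts_2+s_{11})^2$ is not.

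(b) By Theorem \ref{thQ}, $F=c'_{22}\,\tau_q*\QQ'_{22}$. By \eqref{Q22}, its value at $t=1$ is $(1-q)^2(1-q^2)^2\,\tau_q*S^{22}$. The coefficient of
$S^{112}$ in $\tau_q*S^{22}$ is that of $y_1^2y_2^2$ in $M_{112}(y_1,y_2,qy_1,qy_2,\ldots)$, namely
\begin{equation}
\sum_{0\le i<j\le k}q^{i+j+2k}+\sum_{0\le i<j<k}q^{i+j+2k}=\frac{q^3}{(1-q^2)^2(1-q^3)}.
\end{equation}
So the coefficient of $S^{112}$ in $F$ specializes to $q^3(1-q)/(1+q+q^2)$.
\qed

Thus the basis $\HH_I(q,t)$ cannot be characterized by the two triangularity conditions in either of these forms. We do not know whether some other
natural condition determines it.

\end{document}
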